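\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cot}{T^*}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\graph}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\UO}{\mathrm{U}/\mathrm{O}}

\begin{document}

\title[Generating functions beyond clean intersections]{Generating functions in symplectic microgeometry:\\ Beyond clean intersections}
\author{Claude}
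\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which lagrangian submicrofolds of a cotangent bundle admit a global generating function, with no assumption of cleanliness or compactness. The conditions are the triviality of the Gauss class and the finiteness of the amplitude $a$ of the Maslov index. Over a core of dimension $d\geq1$, the least number of auxiliary variables lies between $a$ and $a+2d-2$, and both bounds are optimal. As applications, we obtain a normal form for degenerate lagrangian intersections and the optimal number of variables in the Giroux--Latour theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article takes up the equivalence theorem of Cattaneo, Dherin and Weinstein \cite{CDW2}. Recall that a lagrangian submicrofold $[L,C]$ of $\Cot A$ is the germ along a submanifold $C\subset A$, its core, of a lagrangian submanifold $L$ that meets the zero section exactly in $C$. Their theorem says that the intersection is clean if and only if $L=K(\im df)$ for a function germ $f$ on the conormal bundle $N^*C$, where $K$ is any member of a certain class of cotangent charts around $N^*C$. This is how symplectic micromorphisms acquire the global generating functions used to quantize them in \cite{CDW4}.

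Without cleanliness, $f$ has to depend on auxiliary variables, which are eliminated by passing to critical points. Near a point, the least number of them is the excess of the intersection \cite{Hormander}. The global problem has been studied for lagrangian immersions. After earlier work of Lees \cite{Lees}, Giroux \cite{Giroux} and Latour \cite{Latour} proved that an exact lagrangian immersion of a closed manifold has a generating family if and only if its stable Gauss map to $\UO$ is null-homotopic. There is now a twisted version of this theorem \cite{ACGK}, as well as a description of the whole space of generating families \cite{CS}. These results are stable, in that auxiliary variables are added freely. They also rely on compactness, which the cores of microgeometry often lack. (With complex phases one can avoid the obstruction \cite{LSV}; our functions are real.)

In this paper, we remove the cleanliness hypothesis and count the variables. We attach to $[L,C]$ its Gauss class and its \textit{amplitude} $a$, which is the oscillation along $C$ of the Maslov index of $L$ relative to the zero section. Our main result (Theorem \ref{thm:equivalence}) is that $[L,C]$ has a global generating function if and only if its Gauss class is trivial and $a$ is finite, and that the least number $r$ of auxiliary variables then satisfies
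\[
	a\;\leq\; r\;\leq\; a+2d-2,\qquad d=\dim C\geq1 .
\]
The clean submicrofolds are those with $a=0$, and for them $r=0$, as in \cite{CDW2}. For compact cores, the existence statement with an unspecified number of variables is essentially due to Giroux and Latour. The upper bound and the criterion for noncompact cores are, to our knowledge, new.

A second result (Theorem \ref{thm:graph}) dispenses with auxiliary variables by letting the chart vary. If $C$ has codimension at least $a+2d-2$ in $A$, then $L$ is the graph of a differential $df$, in a suitable cotangent chart around $A$, if and only if its Gauss class is trivial. The intersection is then globally the critical locus of one function. There is a similar statement around $N^*C$. For clean intersections, a normal form was given by Po\'zniak \cite{Pozniak}.

The method also applies to an exact lagrangian immersion of any connected $n$-manifold, where it gives the same criterion and the bound $a+2n-2$ (Theorem \ref{thm:immersions}). All three results come from one statement about pairs of lagrangian subbundles (Theorem \ref{thm:linear}): with that many variables, the critical manifold of the generating function can be prescribed at will.

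We conclude with examples. Every Gauss class occurs, and neither condition in the main theorem can be dropped. For all $a,d\geq1$ both bounds on $r$ are attained, by submicrofolds with compact core and also by immersions of closed manifolds, and the codimension bound cannot be lowered (Theorem \ref{thm:optimal}). We do not give a formula for $r$ between the two bounds. Proposition \ref{prop:immersion} shows that such a formula would compute the Euclidean immersion dimension of closed manifolds.

\section{Presentations and amplitude}

In this section, we study the linear version of the problem, in which a lagrangian subbundle is to be generated by a family of quadratic forms. The main result is Theorem \ref{thm:linear}.

Manifolds have no boundary and need not be compact. By a \textbf{form} we mean a symmetric bilinear form, and $\ind$ and $\coind$ count its negative and positive eigenvalues. Unless stated otherwise, $X$ is a connected manifold of dimension $d\geq1$.

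\subsection{Definitions}

A \textbf{lagrangian pair} $(\ell,V)$ over $X$ consists of two lagrangian subbundles of a symplectic vector bundle $S\to X$. Its \textbf{excess} is the function $m(x)=\dim(\ell_x\cap V_x)$. We choose a lagrangian complement to $V$, so that $S=V^*\oplus V$, and we write $w=(u(w),v(w))$, with
\[
	\omega(w,w')=\langle v(w),u(w')\rangle-\langle v(w'),u(w)\rangle .
\]

A \textbf{stabilization} of the pair is a pair $(\ell\oplus V'^*,V\oplus V')$, where $V'$ is a vector bundle. When $V\oplus V'$ is trivialized, the first member becomes a map from $X$ to a lagrangian Grassmannian. Its class in $[X,\UO]$ is the \textbf{Gauss class} of the pair. As $X$ has finite dimension, this class is trivial if and only if, after some stabilization, $\ell$ is homotopic to a lagrangian subbundle transverse to $V$ (see \cite{ACGK,KL}).

Let $E\to X$ be a vector bundle and
\[
	H=\begin{pmatrix}P&B\\ B^*&D\end{pmatrix}
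\]
a form on $V^*\oplus E$ for which $\delta=(B^*,D):V^*\oplus E\to E^*$ is onto. Then $(u,e)\mapsto(u,Pu+Be)$ maps $\ker\delta$ isomorphically onto a lagrangian subbundle of $S$.

\begin{defn}
If this subbundle is $\ell$, we say that $H$ is a \textbf{presentation} of $(\ell,V)$ on $E$, and we call $\rk E$ its \textbf{rank}. The inverse isomorphism has the form $\xi\mapsto\hat\xi=(u(\xi),j(\xi))$, and $j:\ell\to E$ is the \textbf{critical map} of $H$.
\end{defn}

A change of the complement to $V$ only adds a form to $P$. A critical map is injective on each $\ell_x\cap V_x$, and it satisfies
\begin{equation}\label{eq:affine}
	H\big(\hat\xi,(u,e)\big)=\langle v(\xi),u\rangle\qquad\text{for all }\xi\in\ell,\ (u,e)\in V^*\oplus E .
\end{equation}
We call a bundle map $j:\ell\to E$ \textbf{admissible} if it is injective on each $\ell_x\cap V_x$.

\begin{lem}\label{lem:fibres}
Let $j$ be admissible. The solutions of \eqref{eq:affine} form an affine bundle $\mathcal A_j\to X$, and the presentations with critical map $j$ are the sections of an open subset $\mathcal O_j\subset\mathcal A_j$. Over each $x$, the map $H\mapsto D$ is an affine surjection from $\mathcal A_j$ onto the forms on $E_x/j(\ell_x\cap V_x)$, and $\mathcal O_j$ is the preimage of the nondegenerate ones.
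\end{lem}

\begin{proof}
The map $\xi\mapsto\hat\xi$ is injective; let $\Sigma$ be its image. Equation \eqref{eq:affine} prescribes $H$ on $\Sigma\times(V^*\oplus E)$, and the prescription is symmetric on $\Sigma\times\Sigma$ because $\ell$ is isotropic. So $\mathcal A_j$ is an affine bundle modelled on the forms on $(V^*\oplus E)/\Sigma$.

For a solution $H$, we have $\Sigma\subset\ker\delta$, so $\ker D$ contains $\Sigma\cap E=j(\ell\cap V)$. The induced form on $E/(\Sigma\cap E)$ is arbitrary, since this space injects into $(V^*\oplus E)/\Sigma$.

Finally, $H$ is a presentation with critical map $j$ exactly when $\delta$ is onto, which is an open condition. In that case $\ker\delta=\Sigma$, whence $\ker D=\Sigma\cap E$. Conversely, suppose that $\ker D=\Sigma\cap E$ and that $e\in E$ satisfies $H(e,\cdot)=0$. Then $e=j(\xi)$ with $\xi\in\ell\cap V$, and \eqref{eq:affine} gives $v(\xi)=0$. Hence $e=0$, and $\delta$ is onto.
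\end{proof}

In particular, presentations exist locally: take $E=V$ and $j=v$. We will use the following operations. The first four are immediate from the lemma.

\begin{itemize}
\item[(a)] A pair and its stabilizations have presentations with the same $(E,D)$: extend $H$ by zero, or restrict it.
\item[(b)] We may add to $H$ a nondegenerate form on another bundle. The new component of the critical map is zero.
\item[(c)] We may transport $H$ by a \textbf{substitution}, that is, an automorphism of $V^*\oplus E$ that preserves $u$.
\item[(d)] We may \textbf{eliminate} a subbundle $R\subset E$ on which $D$ is nondegenerate. The $H$-orthogonal of $R$ contains every $\hat\xi$ and is identified with $V^*\oplus E/R$. The restriction of $H$ to it is a presentation on $E/R$ with critical map $j$ modulo $R$.
\item[(e)] Suppose that a form $D$ on $E$ is nondegenerate where $m=0$ and comes from a presentation near the closed set $\{m>0\}$. Then it comes from a global presentation. Indeed, we can extend $B$ arbitrarily. Where $D$ is invertible, $H$ presents the graph of $P-BD^{-1}B^*$, and this determines $P$.
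\end{itemize}

\subsection{The amplitude}

The next lemma is due to H\"ormander \cite{Hormander} for the indices and to Latour \cite{Latour} for the bundles. Over a set where $D$ is nondegenerate, we write $E^-$ and $E^+$ for its negative and positive bundles.

\begin{lem}\label{lem:comparison}
For two presentations $H_1,H_2$ of the same pair, $\ind D_1-\ind D_2$ is constant. Over $\{m=0\}$, the bundle $E_1^-\oplus E_2^+$ is isomorphic to the restriction of a vector bundle over $X$.
\end{lem}

\begin{proof}
The form $G=H_1-H_2$ on $V^*\oplus E_1\oplus E_2$ has kernel $\{(u(\xi),j_1(\xi),j_2(\xi)):\xi\in\ell\}$, of constant rank. It therefore induces a nondegenerate form on a bundle $F$ whose rank is that of $E_1\oplus E_2$. At each point, the image of $E_1\oplus E_2$ in $F$ has codimension $m$. Its radical is the image of $\ker D_1\oplus\ker D_2$, of dimension $m$. Hence this image is coisotropic, and
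\[
	\ind G=\ind D_1+\coind D_2+m=\ind D_1-\ind D_2+\rk E_2 .
\]
The left-hand side is constant. Where $m=0$, the form on $F$ is $D_1\oplus(-D_2)$, so that $F^-\cong E_1^-\oplus E_2^+$.
\end{proof}

The indices of local presentations thus fit together, up to additive constants, into an integer-valued function $\mu$ on the universal cover of $X$, the \textbf{Maslov index}. The function $\mu$ is lower semicontinuous, and $\mu+m$ is upper semicontinuous.

\begin{defn}
The \textbf{amplitude} of the pair is
\[
	a=\sup(\mu+m)-\inf\mu\in\{0,1,\dots,\infty\}.
\]
\end{defn}

The amplitude is unchanged by stabilization. We have $m\leq a$, and $a=0$ if and only if $m$ vanishes identically. Deck transformations change $\mu$ by constants, so $\mu$ descends to $X$ when $a$ is finite. We then normalize it by $\min\mu=0$. For every presentation, $\ind D+m+\coind D=\rk E$, and therefore
\begin{equation}\label{eq:rank}
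	\rk E=\min\ind D+a+\min\coind D .
\end{equation}

\subsection{Sections of cones}

A section $s$ of $E$ is \textbf{negative} if $D(s,s)<0$ everywhere.

\begin{lem}\label{lem:sections}
Let $D$ be a form on a vector bundle $E\to X$.

(1) If $\ind D>d$ outside a closed set $Y$, then every negative section given near $Y$ agrees near $Y$ with a global negative section.

(2) If $\ind D$ is at least $d$ and is not constant, then $E$ has a negative section.

(3) If $\rk D$ is at least $d+1$ and is not constant, then any two sections that are nowhere in $\ker D$ are homotopic through such sections.
\end{lem}

\begin{proof}
We start with a general position argument. Let $\chi$ be an endomorphism of $E$ of rank greater than $d$ outside $Y$, and let $s_0$ be a section with $\chi s_0\neq0$ on $Y$. Choose sections $s_1,\dots,s_n$ spanning $E$, and a function $\rho$ whose zero set is a neighborhood of $Y$ on which $\chi s_0\neq0$. Put $s=s_0+\rho\sum c_is_i$. The pairs $(x,c)$ with $\chi s(x)=0$ lie in countably many submanifolds of $X\times\R^n$ of codimension $d+1$. So, for almost every $c$, the section $\chi s$ vanishes nowhere.

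Now fix a metric, and regard $D$ as a symmetric endomorphism.

(1) Let $\phi$ be a smooth function, positive on $(-\infty,0)$ and zero on $[0,\infty)$. Then $\chi=\phi(D)$ is smooth and has rank $\ind D$. Extend the given section to a section $s$ with $\chi s$ nowhere zero. As $t\geq0$ increases, $D(s+t\chi s,s+t\chi s)$ decreases to $-\infty$. It remains to take for $t$ a function that vanishes near $Y$ and is large enough elsewhere.

(2) The set $Y=\{\ind D=d\}$ is closed and is not all of $X$. On an open neighborhood $U\neq X$ of $Y$, the $d$ lowest eigenvalues are negative and are separated from the others. Their eigenspaces form a negative definite subbundle of rank $d$. Since $X$ is connected, $U$ has no compact component, so it has the homotopy type of a complex of dimension at most $d-1$ \cite{Whitehead}. Hence this subbundle has a nowhere vanishing section, which we extend by (1).

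(3) Let $s_0,s_1$ be the sections, and put $Y=\{\rk D=d+1\}$. On an open neighborhood $U\neq X$ of $Y$, the $d+1$ eigenvalues of largest absolute value define a subbundle $E'$. Let $\Pi$ be the orthogonal projection onto it. A vector $s$ with $\Pi s\neq0$ is not in $\ker D$. After shrinking $U$, the sections $\Pi s_0$ and $\Pi s_1$ vanish nowhere. They are homotopic through nowhere vanishing sections of $E'$, since $\rk E'=d+1$ and $U$ has homotopy dimension at most $d-1$. Interpolating the other components linearly, we obtain the required homotopy over $U$, which we take to be stationary near its ends. Outside $Y$ we have $\rk D>d+1$. We may therefore extend the homotopy by general position on $X\times\R$, with $\chi=D$, keeping it fixed near $Y\times\R$ and for $t\notin(0,1)$.
\end{proof}

\subsection{Existence of presentations}

For compact $X$, the following proposition is the linear form of the Giroux--Latour theorem. The first step of the proof is the classical composition formula \cite{Chaperon,Giroux,ACGK}. The second step keeps the rank bounded when $X$ is not compact.

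\begin{prop}\label{prop:existence}
A lagrangian pair has a presentation if and only if its Gauss class is trivial and its amplitude is finite.
\end{prop}

\begin{proof}
Suppose that $H$ is a presentation on $E$. The amplitude is finite by \eqref{eq:rank}. The forms on $(V\oplus E)^*\oplus E$ with blocks $P\oplus0$, $(B,t\id_E)$ and $D$, for $0\leq t\leq1$, present a homotopy that starts at $\ell\oplus E^*$. At $t=1$ the off-diagonal block is injective, so $\delta$ is onto whatever $D$ may be. Moving $D$ linearly to a definite form, we reach a subbundle transverse to $V\oplus E$. So the Gauss class is trivial.

For the converse, we may assume by (a) that $V=X\times\R^k$ and that $\ell=g_1V^*$ for a homotopy $g_t:X\to\mathrm U(k)$ with $g_0=1$.

\textit{Step 1.} For a linear symplectic map $g$ near the identity, there is a quadratic function $c(u',v)$ such that $g(u,v)=(u',v')$ if and only if
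\[
	u=u'+\partial_vc,\qquad v'=v+\partial_{u'}c .
\]
It depends smoothly on $g$ and vanishes for $g=1$. Let $h(u,e)$ be half the quadratic form of a presentation of a subbundle $\ell'$. Then
\[
	h'(u';e,w,v)=h(u'+w,e)-\langle v,w\rangle+c(u',v)
\]
presents $g\ell'$. Indeed, its critical equations say that $\xi=(u'+w,v)$ lies in $\ell'$, that $e=j(\xi)$, and that $g\xi=(u',\partial_{u'}h')$. After the substitution $v=\tilde v+\partial_uh(u'+w/2,e)$, the function $h'$ equals $h(u',e)-\langle\tilde v,w\rangle$ wherever $g=1$.

Take a locally finite partition of unity $\chi_1,\chi_2,\dots$ with compact supports, and put $\rho_i=\chi_1+\dots+\chi_i$. After dividing each $\chi_i$ into finitely many equal parts, we may assume that $g_{\rho_i}g_{\rho_{i-1}}^{-1}$ is everywhere near the identity. Starting from $V^*$, we obtain presentations $H_i$ of the subbundles $g_{\rho_i}V^*$. Outside the support of $\chi_i$, the form $H_i$ is the sum of $H_{i-1}$ and a constant nondegenerate form.

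Exhaust $X$ by connected open sets $X_i$, each relatively compact in the next. Passing to a subsequence of the $H_i$, we may assume that, over $X_i$, the form $H_i$ presents $\ell$ and $H_{i+1}$ is the sum of $H_i$ and a constant nondegenerate form.

\textit{Step 2.} Over $X_i$, we have
\[
	\ind D_i=\mu+p_i,\qquad\coind D_i=(a-\mu-m)+q_i,
\]
for nondecreasing sequences of integers $p_i$ and $q_i$. Adding one constant form to all the $H_i$, we arrange that $p_i,q_i\geq d$.

We construct by induction a frame of $p_i-d$ negative sections for $D_i$ over $X_i$, orthogonal to one another. Given the frame for $D_i$, we adjoin an orthogonal basis of the negative part of the constant form. This gives a frame for $D_{i+1}$ over $X_i$. We extend its vectors to $X_{i+1}$ one at a time, without changing them near $\overline{X}_{i-1}$. Each is extended within the $D_{i+1}$-orthogonal of the preceding ones, where the index exceeds $d$, so that Lemma \ref{lem:sections}(1) applies. The first frame is obtained in the same way, with nothing prescribed. Likewise we construct frames of $q_i-d$ positive sections.

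The two frames together span a subbundle on which $D_i$ is nondegenerate, since it is the sum of a negative definite and a positive definite subbundle. Eliminating it gives a presentation of rank $a+2d$ over $X_i$. The presentations so obtained from $H_i$ and $H_{i+1}$ coincide over $X_{i-1}$, and they define a presentation over $X$.
\end{proof}

\subsection{Prescribing the critical map}

\begin{thm}\label{thm:linear}
Let $(\ell,V)$ be a lagrangian pair over $X$ with trivial Gauss class and finite amplitude $a$, and let $r\geq a+2d-2$. Then there are admissible maps from $\ell$ to bundles of rank $r$, and every one of them is the critical map of a presentation.
\end{thm}

\begin{proof}
If $m$ is constant, any projection of $\ell$ onto $\ell\cap V$ is admissible. Otherwise, consider the negative semidefinite form $-|u(\xi)|^2$ on $\ell$, whose kernel is $\ell\cap V$. By repeated use of Lemma \ref{lem:sections}(2), we split off a negative definite subbundle $R$ until the index of what remains is at most $d-1$ at some point. Then $\ell\to\ell/R$ is admissible, and $\ell/R$ has rank at most $\max m+d-1\leq r$. In both cases, we reach the rank $r$ by adding a trivial bundle.

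Now let $j:\ell\to E$ be admissible, with $\rk E=r$. We distinguish three cases.

\textit{Case 1: $\mu$ or $\mu+m$ is constant.} If $\mu$ is constant, a local presentation with $D\geq0$ at one point has $D\geq0$ nearby. By Lemma \ref{lem:fibres}, the part of $\mathcal O_j$ where $D\geq0$ thus has local sections, and its fibres are convex. A partition of unity gives a global section. If $\mu+m$ is constant, we use $D\leq0$ instead. This case includes that of constant $m$, by semicontinuity.

\textit{Case 2: $d=1$.} The subset of $\mathcal O_j$ where $\ind D=\mu$ is open by Lemma \ref{lem:comparison}. Since $0\leq\mu\leq a-m\leq r-m$, Lemma \ref{lem:fibres} shows that its fibres are nonempty and path connected. Cover $X$ by a chain of intervals that carry sections. At a point of each overlap, join the two sections by a path in the fibre. By openness, this path can be spread over a short interval, and we obtain a global section.

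\textit{Case 3: $d\geq2$, and none of $\mu$, $\mu+m$, $m$ is constant.} By Proposition \ref{prop:existence} and (b), there is a presentation on a trivial bundle $\R^n$, with critical map $j_0$. Add to it a definite form on $E$. As $(u,j_0)$ is injective on $\ell$, we can write $j=T\circ(u,j_0)$ for a bundle map $T:V^*\oplus\R^n\to E$. The substitution
\[
	(u,e,e_0)\mapsto(u,e+T(u,e_0),e_0)
\]
gives a presentation $H$ on $E\oplus\R^n$ with critical map $(j,j_0)$. We show that, if $n\geq1$, the last factor $\R$ can be removed. The theorem then follows by induction.

Let $p$ and $q$ be the minima of $\ind D$ and $\coind D$. By \eqref{eq:rank},
\[
	p+q=r+n-a\geq2d-1 .
\]
So $p\geq d$ or $q\geq d$. We treat the first alternative; for the second, apply Lemma \ref{lem:sections} to $-D$. By part (2) of that lemma, there is a negative section $s_1$. Let $s_0$ be the last basis vector of $\R^n$. It is nowhere in $\ker D=(j,j_0)(\ell\cap V)$, because $j$ is admissible. Since
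\[
	\rk D\geq p+q\geq2d-1\geq d+1,
\]
part (3) joins $s_0$ to $s_1$ by sections $s_t$ that are nowhere in $\ker D$, and hence nowhere in $\Sigma=\ker\delta$.

Choose linear functionals $\alpha_t$ on $V^*\oplus E\oplus\R^n$ that vanish on $\Sigma$ and satisfy $\alpha_t(s_t)=1$. Solve the linear differential equation
\[
	\dot\Phi_t(w)=\alpha_t\big(\Phi_t(w)\big)\,\dot s_t,\qquad\Phi_0=\id .
\]
Each $\Phi_t$ is a substitution, fixes $\Sigma$ pointwise, and sends $s_0$ to $s_t$. Hence $\Phi_1^*H$ is a presentation with the same critical map as $H$, and $s_0$ is negative for it. Eliminating the line spanned by $s_0$, we obtain a presentation on $E\oplus\R^{n-1}$ whose critical map still has first component $j$.
\end{proof}

\section{Global generating functions}

In this section, we integrate presentations to functions and deduce the equivalence theorem. We then turn to generating functions without auxiliary variables and to lagrangian immersions.

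We will use two theorems of Weinstein \cite{Weinstein71,Weinstein77}. First, given a lagrangian submanifold $L_0$ and a lagrangian complement to $TL_0$ along it, there is a symplectomorphism germ from $\Cot L_0$ to the ambient manifold that is the identity on $L_0$ and sends the vertical bundle to this complement. Second, if $C$ is isotropic in two symplectic manifolds, every isomorphism between the two symplectic normal bundles $TC^\perp/TC$ is induced by a symplectomorphism germ along $C$.

\subsection{From presentations to functions}

A \textbf{Morse family} over a manifold $Q$ is a function $F$ on the total space of a submersion $\varpi:U\to Q$ whose derivative along the fibres vanishes transversally. The zero set $\Sigma_F$ of this derivative is the \textbf{critical manifold}, and the dimension of the fibres is the number of \textbf{auxiliary variables}. The equation $dF=\varpi^*\iota_F$ defines an exact lagrangian immersion $\iota_F:\Sigma_F\to\Cot Q$, which $F$ is said to \textbf{generate}.

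Let $\iota:L\to\Cot Q$ be an exact lagrangian immersion, with projection $\pi:L\to Q$, and let $X\subset L$ be a connected submanifold, closed as a subset and possibly equal to $L$. Together with the vertical bundle $V$, the tangent bundle $TL$ forms a lagrangian pair over $X$. Let $\sigma:L\to U$ be an embedding with $\varpi\circ\sigma=\pi$, and let $E\to X$ be the vertical bundle of $\varpi$ along $\sigma(X)$. Choose a splitting $TU=TQ\oplus E$ there, and let $j$ be the $E$-component of $d\sigma$. This map is admissible. The following passage from linear to nonlinear data is standard \cite{Lees,Giroux,Latour}; we prove it to make clear that no variables are added.

\begin{lem}\label{lem:integration}
There is a Morse family $F$ near $\sigma(X)$ with critical manifold $\sigma(L)$ and with $\iota_F\circ\sigma=\iota$ if and only if $j$ is the critical map of a presentation of $(TL,V)$ over $X$.
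\end{lem}

\begin{proof}
Consider the functions $F$ near $\sigma(L)$ with $dF=\varpi^*\iota$ along $\sigma(L)$. They exist, because the restriction of this covector field to $T\sigma(L)$ is the pullback of the Liouville form, which is exact.

A torsion-free connection on $Q$ makes $TQ$ a lagrangian complement to $V$. For $x\in X$, let $g$ be a function on $Q$ whose differential at $\pi(x)$ is $\iota(x)$ and whose covariant Hessian vanishes there. Then $F-g\circ\varpi$ is critical at $\sigma(x)$. Its Hessian does not depend on $g$, and it defines a smooth form $H_F$ on $TQ\oplus E$. Differentiating the identity
\[
	d(F-g\circ\varpi)=\varpi^*(\iota-dg\circ\pi)
\]
along $L$ at $x$, we see that $H_F$ satisfies \eqref{eq:affine}. By adding to $F$ a function that vanishes to second order on $\sigma(L)$, we can change $H_F$ by any form on the normal bundle. So every section of $\mathcal A_j$ is of the form $H_F$.

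The fibre derivative of $F$ vanishes on $\sigma(L)$, and its differential at $\sigma(x)$ is the map $\delta$ of $H_F$. Thus $F$ is a Morse family near $\sigma(X)$ exactly when $H_F$ is a presentation. In that case $\Sigma_F$ contains $\sigma(L)$ and has the same dimension, so the two agree near $\sigma(X)$.
\end{proof}

\subsection{Equivalence theorem}

Let $[L,C]$ be a lagrangian submicrofold of $\Cot A$, and let $Z_A$ be the zero section. We assume that $C$ is connected, of dimension $d\geq1$ and codimension $k$ in $A$, and we denote its normal bundle by $N$. (A core reduced to a point is covered by the local theory \cite{Hormander}.) The symplectic normal bundle of $C$ in $\Cot A$ is $N^*\oplus N$, and it contains the lagrangian subbundle $\ell=TL/TC$.

\begin{defn}
The \textbf{Gauss class} and the \textbf{amplitude} of $[L,C]$ are those of the pair $(\ell,N)$.
\end{defn}

The excess of this pair is $\dim(TL\cap TZ_A)-d$. Hence $[L,C]$ is clean if and only if its amplitude is zero.

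A complement $W$ to $TC$ in $TA_{|C}$, with annihilator $W^0$, gives a symplectic splitting
\begin{equation}\label{eq:splitting}
	T(\Cot A)_{|C}=(TC\oplus\Cot C)\oplus(N^*\oplus N).
\end{equation}
In it, $TL=TC\oplus\ell$, and the lagrangian subbundle $\Lambda^W=W^0\oplus W$ equals $\Cot C\oplus N$. Following \cite{CDW2}, we consider the symplectomorphism germs
\[
	K:\Cot N^*C\longrightarrow[\Cot A,N^*C]
\]
that are the identity on $N^*C$ and send the vertical bundle along $C$ to some $\Lambda^W$. We call them \textbf{conormal charts}. They exist by Weinstein's first theorem.

\begin{defn}
Let $E\to C$ be a vector bundle. A \textbf{global generating function} of $[L,C]$ associated with $K$ is the germ along $C$ of a Morse family $f$ on $N^*C\oplus E\to N^*C$, such that $f$ and $df$ vanish on $C$ and such that $K\circ\iota_f$ is an isomorphism from $[\Sigma_f,C]$ to $[L,C]$.
\end{defn}

For $E=0$, this says that $L=K(\im df)$, which is the notion of \cite{CDW2}.

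\begin{thm}\label{thm:equivalence}
Let $[L,C]$ be a lagrangian submicrofold of $\Cot A$ with amplitude $a$ and with connected core of dimension $d\geq1$. Then the following statements are equivalent:

(1) the Gauss class of $[L,C]$ is trivial and $a$ is finite,

(2) $[L,C]$ has a global generating function for some conormal chart,

(3) $a$ is finite and, for every conormal chart, $[L,C]$ has a global generating function with $a+2d-2$ auxiliary variables.

When they hold, the least number $r$ of auxiliary variables does not depend on the chart, and $a\leq r\leq a+2d-2$. Moreover, $r=0$ if and only if $[L,C]$ is clean.
\end{thm}

\begin{proof}
Fix $K$, and put $Q=N^*C$ and $L'=K^{-1}(L)$. Over $C$, the pair $(TL',V)$ is isomorphic to $(TL,\Lambda^W)$, which by \eqref{eq:splitting} is a stabilization of $(\ell,N)$. We claim that there is a generating function on $N^*C\oplus E$ if and only if $(\ell,N)$ has a presentation on $E$.

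One implication follows from Lemma \ref{lem:integration} and (a). For the other, extend the presentation by zero, so that its critical map $j$ vanishes on $TC$. Choose a section $\tau$ of the pullback of $E$ to $L'$ that vanishes on $C$ and has derivative $j$ there. The map $\sigma=(\pi,\tau):L'\to N^*C\oplus E$ is the identity on $C$ and an immersion along $C$, so it is an embedding near $C$. The Liouville form is closed on $L'$ and vanishes on $C$, so it is exact near $C$. Lemma \ref{lem:integration} now provides $f$. Its differential vanishes on $C$, and we subtract its constant value there.

Given the claim, $(2)\Rightarrow(1)$ is Proposition \ref{prop:existence}, $(1)\Rightarrow(3)$ is Theorem \ref{thm:linear}, and $(3)\Rightarrow(2)$ is clear. The number $r$ is the least rank of a presentation of $(\ell,N)$, which does not involve $K$ and is at least $a$ by \eqref{eq:rank}. Finally, a presentation of rank zero exists exactly when $\ell$ is transverse to $N$.
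\end{proof}

Let $\phi:A_2\to A_1$ be a smooth map. Changing the sign of the momenta in the first factor identifies $\overline{\Cot A_1}\times\Cot A_2$ with $\Cot(A_1\times A_2)$, and the conormal bundle of $\graph\phi$ is isomorphic to $\phi^*(\Cot A_1)$. By \cite{CDW2}, the symplectic micromorphisms with core map $\phi$ are the lagrangian submicrofolds with core $\graph\phi$ that are clean, that is, of amplitude zero. We can now treat the others as well.

\begin{cor}
Suppose that $A_2$ is connected, of dimension $d\geq1$. A lagrangian submicrofold of $\overline{\Cot A_1}\times\Cot A_2$ with core $\graph\phi$ has a global generating function if and only if its Gauss class is trivial and its amplitude $a$ is finite. It then has one on $\phi^*(\Cot A_1)\oplus E$, for a bundle $E$ of rank $a+2d-2$.
\end{cor}

\subsection{Generating functions without auxiliary variables}

Let $L_0\subset\Cot A$ be another lagrangian submanifold that contains $C$, and put $\ell_0=TL_0/TC$. We say that $[L,C]$ is a \textbf{graph over} $L_0$ if $L=K(\im df)$ for a function germ $f$ on $[L_0,C]$ and a symplectomorphism germ $K:[\Cot L_0,C]\to[\Cot A,C]$ that is the identity on $L_0$.

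\begin{thm}\label{thm:graph}
Let $a_0$ be the amplitude of $(\ell,\ell_0)$. If $[L,C]$ is a graph over $L_0$, then the Gauss class of $(\ell,\ell_0)$ is trivial and $k\geq a_0$. Conversely, if this class is trivial and $k\geq a_0+2d-2$, then $[L,C]$ is a graph over $L_0$.
\end{thm}

\begin{proof}
Put $V=\ell_0$. If $L=K(\im df)$, then $\ell$ is the graph of a map $V\to V^*$, given by the normal Hessian of $f$. Writing it as $\{(-De,e):e\in V\}$, we obtain a presentation of rank $k$, with $P=0$ and $B=\id$. Proposition \ref{prop:existence} and \eqref{eq:rank} give the first statement.

For the converse, apply Theorem \ref{thm:linear} to $E=V$ and $j=v$. Then $\hat\xi=\xi$, and the presentation $H$ is a form on $S=V^*\oplus V$ with $\ker D=\ell\cap V$. Define
\[
	G(w,w')=2H(w,w')-\langle v(w),u(w')\rangle-\langle v(w'),u(w)\rangle .
\]
By \eqref{eq:affine}, $G(\xi,\cdot)=\omega(\xi,\cdot)$ for $\xi\in\ell$. Write $G=\omega(J\cdot,\cdot)$, so that $J$ is the identity on $\ell$. For $w\in S$ and $\xi\in\ell$, the symmetry of $G$ gives $\omega(Jw+w,\xi)=0$, so that $Jw+w\in\ell$. It follows that $J^2=1$ and that $\Lambda=\ker(J+1)$ is a complement to $\ell$. It is lagrangian, because on it the symmetric form $G$ equals $-\omega$.

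If $w\in\Lambda\cap V$, then for all $e\in V$ we have
\[
	2D(w,e)=G(w,e)=-\omega(w,e)=0 .
\]
So $w\in\ell$, and $w=0$. Thus $\Lambda$ is transverse to both $\ell$ and $\ell_0$, and in \eqref{eq:splitting} the subbundle $\Cot C\oplus\Lambda$ is transverse to both $TL$ and $TL_0$. Extend it to a lagrangian complement to $TL_0$ along $L_0$, and let $K$ be given by Weinstein's first theorem. Near $C$, the submanifold $K^{-1}(L)$ is the image of a closed one-form that vanishes on $C$. This form is exact near $C$.
\end{proof}

\begin{rem}
For $L_0=Z_A$, we have $a_0=a$, and $C$ is the critical locus of $f$. If $[L,C]$ is clean, Case 1 in the proof of Theorem \ref{thm:linear} applies in every codimension, and we recover the known Morse--Bott normal form (compare \cite{Pozniak}). For $L_0=N^*C$, we obtain generating functions on $N^*C$ itself, as in \cite{CDW2}, with no condition on the vertical bundle of $K$. In both cases the relevant class is the Gauss class of $[L,C]$, since $N$ and $N^*$ are homotopic lagrangian subbundles.
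\end{rem}

\subsection{Lagrangian immersions}

The Gauss class and the amplitude of a lagrangian immersion $\iota:L\to\Cot Q$ are those of the pair $(TL,V)$ over $L$.

\begin{thm}\label{thm:immersions}
Let $L$ be a connected manifold of dimension $n\geq1$. An exact lagrangian immersion $\iota:L\to\Cot Q$ is generated by a Morse family if and only if its Gauss class is trivial and its amplitude $a$ is finite. In that case:

(1) the least number of auxiliary variables lies between $a$ and $a+2n-2$;

(2) for $r\geq a+2n-2$, every embedding of $L$ in $Q\times\R^r$ that lifts $\pi$ is the critical manifold of a Morse family generating $\iota$, defined on a neighborhood of its image;

(3) if $n\geq3$, such embeddings exist for $r=a+2n-2$.
\end{thm}

\begin{proof}
The two conditions and the lower bound are necessary by Lemma \ref{lem:integration}, Proposition \ref{prop:existence} and \eqref{eq:rank}. Assume now that the conditions hold. Statement (2) follows from Theorem \ref{thm:linear} and Lemma \ref{lem:integration}.

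For (1), take a presentation of rank $a+2n-2$ with critical map $j:TL\to E$. Let $R$ be a complement to the image of $(d\pi,j)$ in $\pi^*TQ\oplus E$. On a neighborhood $U$ of the zero section $\sigma$ of $R$, put $\varpi(x,u,e)=\exp_{\pi(x)}u$. Along $\sigma$ we have $TU=TL\oplus R=\pi^*TQ\oplus E$, and $d\varpi$ is the first projection. So $\varpi$ is a submersion for small $U$, and Lemma \ref{lem:integration} applies.

For (3), note that $d\pi$ has rank at least $n-a$. Hence the pairs $x\neq x'$ with $\pi(x)=\pi(x')$, and also the nonzero vectors of $\ker d\pi$, lie in countably many manifolds of dimension at most $n+a$, which is less than $r$. Let $\rho:L\to\R^r$ be a proper map, and let $b$ be a bounded injective immersion of $L$ in a Euclidean space. By Sard's theorem, $(\pi,\rho+T\circ b)$ is a proper injective immersion for almost every linear map $T$ to $\R^r$.
\end{proof}

\section{Examples and optimality}

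In this section, we first explain how to realize lagrangian pairs by submicrofolds. We then show that the bounds of the previous section are attained, and we relate the exact number of variables to the immersion problem.

\subsection{Regular pairs}

Let $w\in\ell_x\cap V_x$, and extend it to local sections $w_1$ of $\ell$ and $w_2$ of $V$. Take a local presentation and put $e=j(w_1)$. Then $\langle Be,u(w_1)\rangle+D(e,e)=0$, while $u(w_1)$ vanishes at $x$ and $Be=w$ there. Differentiating at $x$ gives
\begin{equation}\label{eq:crossing}
	d_x\,\omega(w_1,w_2)=d_x\,D(e,e).
\end{equation}
This covector therefore depends neither on the extensions nor on the presentation; it is the crossing form of \cite{RS}. We say that the pair is \textbf{regular} if it is nonzero whenever $w\neq0$.

\begin{lem}\label{lem:realization}
Every regular pair $(\ell,N)$ over $C$ is the pair of a lagrangian submicrofold $[L,C]$ of $\Cot A$, where $A$ is the total space of $N$.
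\end{lem}

\begin{proof}
Weinstein's second theorem, applied to $C$ in $\Cot\ell$ and in $\Cot A$, gives a lagrangian submanifold $L\supset C$ with $TL/TC=\ell$. We have to check that $L\cap Z_A=C$ near $C$. Near a point of $C$, choose a cotangent chart around $Z_A$ in which $L=\im dg$, and coordinates $(x,y)$ on $A$ with $C=\{y=0\}$. Up to a constant,
\[
	g=\tfrac12D_x(y,y)+O(|y|^3),
\]
where $\pm D$ comes from a presentation. Suppose that critical points $(x_i,y_i)$ of $g$, with $y_i\neq0$, converge to $(x,0)$. We may assume that $y_i/|y_i|$ converges to a unit vector $e$. Dividing $\partial_yg$ by $|y_i|$ and $\partial_xg$ by $|y_i|^2$, we find that $D_xe=0$ and $d_xD(e,e)=0$. This contradicts regularity.
\end{proof}

\begin{example}
Every class in $[C,\UO]$ is the Gauss class of a lagrangian submicrofold. Represent it by a map from $C$ to the lagrangian Grassmannian of $\R^{2k}$, with $k$ large. For a line $[w]$ in $N=\R^k$, the condition $w\in\ell_x$ and the vanishing of \eqref{eq:crossing} impose $k+d$ independent equations on the $1$-jet of the map. The pair $(x,[w])$ has only $k+d-1$ parameters, so a generic map is regular, by jet transversality.
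\end{example}

\begin{example}
Let $C=\R$, and let $\ell_x\subset\R^2$ be a line that rotates at constant speed. The pair is regular, and the Maslov index changes by one, always in the same direction, at each half turn. We obtain a lagrangian submicrofold of $\Cot\R^2$ with contractible core, hence with trivial Gauss class, that has no global generating function.
\end{example}

\subsection{Extremal examples}

Fix $a,d\geq1$. Let $Y=\R P^{d-1}$, let $\gamma$ be its tautological line bundle with a metric, and let $1$ be the trivial line bundle. Put $M=2^d$. Clifford multiplication on the exterior algebra of $\R^d$ shows that the sum $M\gamma$ of $M$ copies of $\gamma$ is trivial.

Let $\kappa$ be $\gamma$ or $1$. A pair over $Y\times S^1$ has a \textbf{crossing of type} $\pm\kappa$ at $\theta_0$ if, near $Y\times\{\theta_0\}$, it has a presentation on $\kappa$ with $D(e,e)=\mp h(\theta)|e|^2$, where $h(\theta_0)=0$ and $h'(\theta_0)>0$. We call the pair \textbf{extremal} if it is transverse except at finitely many crossings, whose types, in cyclic order, are the sequence
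\begin{equation}\label{eq:word}
	+\gamma,\ \underbrace{+1,\dots,+1}_{a-1},\ \underbrace{-1,\dots,-1}_{a}
\end{equation}
repeated $M$ times.

\begin{lem}\label{lem:extremal}
An extremal pair is regular, has amplitude $a$ and has a presentation. Every presentation of it has rank at least $a+2d-2$.
\end{lem}

\begin{proof}
Regularity follows from \eqref{eq:crossing}. During each period \eqref{eq:word}, the Maslov index climbs from $0$ to $a$ and comes back, so the amplitude is $a$.

Cut the circle just before a crossing of type $+\gamma$. On $M\gamma\oplus\R^{M+a}$, start with a diagonal form that is negative on $M$ trivial lines and positive on the other summands. At each crossing of type $\pm\kappa$, let the entry of one copy of $\kappa$ change sign as in the local presentation. Each period turns one copy of $\gamma$ negative and, on balance, one trivial line positive, so an entry of the required sign is always available. At the end, the negative bundle is $M\gamma$ and the positive bundle is $\R^{M+a}$. These are isomorphic to the initial ones. We can thus glue the two ends, and (e) gives a presentation.

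Now take any presentation. On the slice of a crossing of type $\pm\kappa$, we have $\ker D\cong\ell\cap V\cong\kappa$. By Lemma \ref{lem:comparison}, the corresponding eigenvalue changes sign as in the local presentation. So, as bundles on $Y$, $E^-$ changes by $\pm\kappa$ and $E^+$ by $\mp\kappa$. Write $H^*(Y;\mathbb F_2)=\mathbb F_2[x]/(x^d)$. On the $M$ successive slabs where $\mu=0$, the total Stiefel--Whitney classes of $E^-$ are
\[
	(1+x)^iw,\qquad 0\leq i<M,
\]
for some unit $w$. Since $M\geq d$, these classes span the whole ring. One of them therefore has a nonzero term of degree $d-1$, which shows that $\min\ind D\geq d-1$. On the slabs where $\mu=a$, the classes of $E^+$ are $(1+x)^{-i}w'$ for a unit $w'$. They also span the ring, so $\min\coind D\geq d-1$. We conclude by \eqref{eq:rank}.
\end{proof}

\begin{thm}\label{thm:optimal}
Let $a,d\geq1$.

(1) For every $k\geq2$, there is a lagrangian submicrofold with core $\R P^{d-1}\times S^1$ of codimension $k$, with trivial Gauss class and amplitude $a$, whose least number of auxiliary variables is $a+2d-2$. If $k<a+2d-2$, it is not a graph over the zero section.

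(2) There is an exact lagrangian immersion of $\R P^{d-1}\times S^1$ in $\Cot(\R P^{d-1}\times\R)$, with trivial Gauss class and amplitude $a$, whose least number of auxiliary variables is $a+2d-2$.

In both settings there are also examples for which the least number is $a$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:extremal}, it suffices to realize extremal pairs.

(1) A loop of lines in $\R^2$ can be made to cross a given line transversally at any prescribed finite set of times, in prescribed directions, and at no other time. Let $\lambda_1$ and $\lambda_2$ be such loops for the crossings of types $+\gamma$ and $\pm1$ respectively. Put
\[
	N=\gamma\oplus\R\oplus\R^{k-2},\qquad\ell=(\gamma\otimes\lambda_1)\oplus\lambda_2\oplus(\R^{k-2})^* .
\]
This pair is extremal, and Lemma \ref{lem:realization} applies. If the submicrofold were a graph over the zero section, the pair would have a presentation of rank $k$, as in the proof of Theorem \ref{thm:graph}.

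(2) We first build a model for a crossing of type $\pm\gamma$. Let $Q=Y\times\R$, and let $s$ be a section of $\gamma$ transverse to the zero section. On the line bundle $\gamma\to Q$, consider
\[
	F(y,t,e)=\tfrac14|e|^4-\tfrac t2|e|^2-\langle s(y),e\rangle .
\]
Its second fibre derivative is $\tau=3|e|^2-t$. In the coordinates $(y,e,\tau)$, the fibre critical set is
\[
	L_0=\big\{s(y)=\tau e-2|e|^2e\big\}.
\]
For $\tau\leq0$, this equation is regular in $(y,e)$ alone: its $e$-derivative vanishes only where $\tau=0$ and $e=0$, and there $s$ has a transverse zero. The function $\tau$ is proper on $L_0$. So, for small $\epsilon$, $F$ is a Morse family on $\{\tau<\epsilon\}$ and $\tau$ is a proper submersion on $L_0\cap\{\tau<\epsilon\}$. Its negative levels project diffeomorphically onto $Y$. By Ehresmann's theorem, $L_0\cap\{|\tau|<\epsilon\}$ is diffeomorphic to $Y\times(-\epsilon,\epsilon)$, in such a way that $\gamma$ pulls back to $\gamma$. Let $\pi_0:Y\times(-\epsilon,\epsilon)\to Q$ be the projection, which is a local diffeomorphism where $\tau\neq0$. The families $\pm F$ generate two lagrangian immersions over $\pi_0$, presented on $\gamma$ with $D(e,e)=\pm\tau|e|^2$.

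Next, choose a Morse function $h:S^1\to(-\epsilon,\epsilon)$ with exactly $M$ zeros, all simple, and with $2a-1$ critical points between consecutive zeros. This is possible since $M$ is even. Put $\pi=\pi_0\circ(\id\times h):Y\times S^1\to Q$. We lift $\pi$ to $\Cot Q$ as follows.

Near a zero of $h$, we use $F$ or $-F$, whichever gives a crossing of type $+\gamma$. Near a critical point of $h$, write $h=h_0+\eta\vartheta^2$ with $\eta=\pm1$, and use $\pi_0$ to regard $(y,\tau)$ as local coordinates on $Q$. The two families
\[
	\pm\big(\tfrac13\vartheta^3-\eta(\tau-h_0)\vartheta\big),
\]
with auxiliary variable $\vartheta$, generate lifts of $\pi$ with a crossing of type $\mp1$. We choose the signs according to \eqref{eq:word}. On the remaining slabs $\pi$ is a local diffeomorphism, so that any function $z$ defines a lagrangian lift $\iota$ by $dz=\pi^*\iota$. We extend the primitives of the local lifts across these slabs by cutoff functions. The result is an exact lagrangian immersion whose pair is extremal.

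Finally, replace the crossings by $a$ of type $+1$ followed by $a$ of type $-1$; in (2), take $h$ with no zeros and $2a$ critical points. The amplitude is still $a$, and (e) gives a presentation with a diagonal form on $\R^a$.
\end{proof}

For $d\geq2$, the choice $k=a+2d-3$ in (1) shows that the codimension bound in Theorem \ref{thm:graph} cannot be lowered. For $d=1$, that bound is already the necessary condition $k\geq a_0$.

\subsection{The immersion dimension}

We will use Hirsch's theorem \cite{Hirsch}: if $TY\oplus\nu'$ is trivial for a bundle $\nu'$ of positive rank, then the manifold $Y$ immerses in a Euclidean space with codimension $\rk\nu'$.

\begin{prop}\label{prop:immersion}
Let $Y$ be a closed connected manifold that is not stably parallelizable. There is a lagrangian submicrofold, with a Euclidean space as core and with amplitude $\dim Y$, whose least number of auxiliary variables is the least dimension of a Euclidean space in which $Y$ immerses.
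\end{prop}

\begin{proof}
Embed $Y$ in $C=\R^d$, with normal bundle $\nu$, and pull $TY$ and $\nu$ back to a tubular neighborhood. Let $\Pi$ be the orthogonal projection of $\R^d$ onto $TY$. Let $\rho:C\to[0,1]$ have compact support in the neighborhood, be equal to $1$ on $Y$, and have $\frac12$ as a regular value. With $N=\R^d$, the blocks
\[
	P=0,\qquad B=\id,\qquad D=2\rho\Pi-1
\]
present a regular pair of amplitude $\dim Y$, which we realize by Lemma \ref{lem:realization}.

Suppose that $Y$ immerses in $\R^r$. Then $TY$ is a subbundle of $\R^r$, with orthogonal projection $\Pi'$. Near $\{\rho=\frac12\}$, our pair is presented by the form $2\rho-1$ on $TY$. Hence, by (b) and (e), the form $2\rho\Pi'-1$ on $\R^r$ comes from a presentation of rank $r$.

Conversely, take a presentation on a bundle $E$ of rank $r$. All bundles on $C$ are trivial. So, over $Y$, both $E^-\oplus E^+$ and, by Lemma \ref{lem:comparison}, $\nu\oplus E^+$ are trivial. Thus $E^-$ is stably isomorphic to $\nu$, and its rank is positive by the hypothesis on $Y$. The bundle $TY\oplus E^-$ is stably trivial and has rank greater than $\dim Y$, so it is trivial. The coindex on $Y$ exceeds its value far from $Y$ by $\dim Y$, so that $\rk E^+\geq\dim Y$. By Hirsch's theorem, $Y$ immerses in a Euclidean space of dimension $\dim Y+\rk E^-\leq r$.
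\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGK} M. Abouzaid, S. Courte, S. Guillermou and T. Kragh, \textit{Twisted generating functions and the nearby Lagrangian conjecture}, arXiv:2011.13178.

\bibitem{CDW2} A. S. Cattaneo, B. Dherin and A. Weinstein, \textit{Symplectic microgeometry II: Generating functions}, arXiv:1103.0672.

\bibitem{CDW4} A. S. Cattaneo, B. Dherin and A. Weinstein, \textit{Symplectic microgeometry IV: Quantization}, arXiv:2007.08167.

\bibitem{Chaperon} M. Chaperon, \textit{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris S\'er. I \textbf{298} (1984), 293--296.

\bibitem{CS} S. Courte and V. Shende, \textit{A topological classification of generating functions}, arXiv:2606.00687.

\bibitem{Giroux} E. Giroux, \textit{Formes g\'en\'eratrices d'immersions lagrangiennes dans un espace cotangent}, in G\'eom\'etrie symplectique et m\'ecanique, Lecture Notes in Math. \textbf{1416}, Springer, 1990, 139--145.

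\bibitem{Hirsch} M. W. Hirsch, \textit{Immersions of manifolds}, Trans. Amer. Math. Soc. \textbf{93} (1959), 242--276.

\bibitem{Hormander} L. H\"ormander, \textit{Fourier integral operators I}, Acta Math. \textbf{127} (1971), 79--183.

\bibitem{KL} M. Karoubi and M. L. Lapa de Souza, \textit{Obstruction \`a la transversalit\'e de lagrangiens}, arXiv:math/0702288.

\bibitem{LSV} A. Laptev, Yu. Safarov and D. Vassiliev, \textit{On global representation of Lagrangian distributions and solutions of hyperbolic equations}, Comm. Pure Appl. Math. \textbf{47} (1994), 1411--1456.

\bibitem{Latour} F. Latour, \textit{Transversales lagrangiennes, p\'eriodicit\'e de Bott et formes g\'en\'eratrices pour une immersion lagrangienne dans un cotangent}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 3--55.

\bibitem{Lees} J. A. Lees, \textit{Defining Lagrangian immersions by phase functions}, Trans. Amer. Math. Soc. \textbf{250} (1979), 213--222.

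\bibitem{Pozniak} M. Po\'zniak, \textit{Floer homology, Novikov rings and clean intersections}, in Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser. 2 \textbf{196} (1999), 119--181.

\bibitem{RS} J. Robbin and D. Salamon, \textit{The Maslov index for paths}, Topology \textbf{32} (1993), 827--844.

\bibitem{Weinstein71} A. Weinstein, \textit{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. \textbf{6} (1971), 329--346.

\bibitem{Weinstein77} A. Weinstein, \textit{Lectures on symplectic manifolds}, CBMS Regional Conference Series in Mathematics \textbf{29}, Amer. Math. Soc., 1977.

\bibitem{Whitehead} J. H. C. Whitehead, \textit{The immersion of an open 3-manifold in Euclidean 3-space}, Proc. London Math. Soc. (3) \textbf{11} (1961), 81--90.

\end{thebibliography}

\end{document}
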